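\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cop}{\mathcal{C}^{\mathrm{op}}}
\newcommand{\SW}{\mathscr{SW}}
\newcommand{\uc}{\underline{c}}
\newcommand{\oc}{\overline{c}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\title[Homology representation without duality]{The homology representation
theorem for diagram spaces without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N91; Secondary: 55P42, 55N20}
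\keywords{spaces over a category, $\C$-homology theories, representation theorems}

\begin{abstract}
We give a short proof of Lackmann's theorem that, over a countable category
$\C$, all $\C$-homology theories and all morphisms between them are represented
by $\Cop$-spectra. The representing spectrum is built by attaching cells, with
the help of an elementary extension lemma. Neither Spanier-Whitehead duality nor
any earlier representability theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a small category $\C$. Functors
\[X\colon \C\longrightarrow \mathrm{Top}_\ast\]
are called pointed $\C$-spaces. The motivating example is the diagram of fixed
point sets of a space with an action of a discrete group. Davis and L\"uck
\cite{DL} associated to every $\Cop$-spectrum $E$ a homology theory for such
diagrams, given on CW-objects by
\[h_n(X;E)=\pi_n(E\wedge_\C X)\,.\]
Lackmann \cite[Thm.~A]{Lac} showed that there are no other $\C$-homology theories
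when $\C$ has countably many objects and morphisms. This note gives a new proof
of his result.

\begin{theoA}[Lackmann]\label{A}
Let $\C$ be a countable category. Each $\C$-homology theory is isomorphic to
$h_\ast(-;E)$ for some $\Cop$-spectrum $E$. For any two $\Cop$-spectra $E$ and
$E'$, each morphism of homology theories $h_\ast(-;E)\to h_\ast(-;E')$ comes from
a morphism $E\to E'$ in the derived category of $\Cop$-spectra.
\end{theoA}

The proof in \cite{Lac} has two substantial ingredients. The first is an external
Spanier-Whitehead duality between finite $\C$-spectra and finite $\Cop$-spectra,
developed in a closed bicategory of derived bimodules. It turns the given theory
into a cohomology theory on finite $\Cop$-spectra. The second is Neeman's
generalisation \cite[Prop.~4.11, Thm.~5.1]{Nee} of Adams' representability
theorem \cite{Ada}, which rests on a bound for the projective dimension of
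cohomological functors.

We use neither of them, and we do not need Brown's theorem \cite{Bro} or a model
structure on diagram spectra. Our inputs are the basic homotopy theory of
CW-complexes and the exactness properties of the homotopy groups of spectra. Both
halves of Theorem~\ref{A} follow at once from the next statement, proved as
Theorem~\ref{relative}.

\begin{theoA}\label{B}
Let $\C$ be countable, let $h_\ast$ be a $\C$-homology theory and let $E_0$ be a
$\Cop$-spectrum. Every morphism $h_\ast(-;E_0)\to h_\ast$ factors as the morphism
induced by a map $E_0\to E$, followed by an isomorphism
$h_\ast(-;E)\cong h_\ast$.
\end{theoA}

We construct $E$ by attaching cells to $E_0$ until the comparison map to $h_\ast$
is bijective on coefficients. The difficulty is to extend the comparison map
after each round of cells. Regard homology theories as functors on the stable
category of finite $\C$-CW-complexes. Then the new theory, modulo the image of
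the old one, embeds into a sum of corepresentable functors. In this situation one
can extend \emph{one element at a time}, and each step is a single application of
the exactness axiom for $h_\ast$, cf.\ Lemma~\ref{step}. Countability ensures
that a sequence of such steps exhausts any one summand. The two variances are
related only through the Yoneda lemma, so no dual objects appear.

Several of the ideas are classical. The cell attachment scheme is due to Brown
\cite{Bro} and Adams \cite{Ada}. For $\C=\ast$, Theorem~\ref{B} is the form of
Adams' theorem stated by Lurie \cite[Thm.~1]{Lur}, and our deduction of
Theorem~\ref{A} is the one given there. Our extension result,
Proposition~\ref{extension}, takes the place of Adams' countability argument with
inverse limits, for which see also \cite[Ch.~4]{Mar}. In homological terms it is
a bound on injective dimension, of the kind that Beligiannis \cite{Bel} relates
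to Adams representability. Lemma~\ref{step} is an explicit version of the
fp-injectivity of cohomological functors \cite[Lemma~2.7]{Kra}, and we iterate it
in the manner of Baer's criterion and Eklof's lemma \cite{Bae,Ekl}. What we
contribute is the direct argument which results from applying this method to
homology theories themselves.

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:modules} rewrites homology theories as functors on a
stable category. This material is standard and has counterparts in
\cite[Sec.~5]{Lac}. We include the proofs.
\item Section~\ref{sec:extension} proves the extension result.
\item Section~\ref{sec:rep} attaches the cells and proves Theorems~\ref{A}
and~\ref{B}.
\end{itemize}

\section{Homology theories as modules}\label{sec:modules}

In this section we fix the definitions and collect three facts: homology theories
are determined on finite complexes, stable maps have Puppe sequences, and there
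are only countably many stable homotopy types. All spaces are compactly generated
and weak Hausdorff.

\subsection{$\C$-homology theories}

For an object $c$ of $\C$, put $\uc=\C(c,-)_+$ and $\oc=\C(-,c)_+$. A
\emph{complex} is a pointed $\C$-CW-complex, i.\,e.\ a pointed $\C$-space built
from the point by attaching cells $D^n_+\wedge\uc$ along $S^{n-1}_+\wedge\uc$ in
order of dimension. It is \emph{finite} if it has finitely many cells. Cellular
approximation, CW-approximation and Whitehead's theorem hold as for spaces
\cite[Sec.~3]{DL}.

A \emph{$\C$-homology theory} $h$ consists of homotopy invariant functors $h_n$,
$n\in\mathbb Z$, from complexes to abelian groups, and natural isomorphisms
$\sigma\colon h_{n+1}(\Sigma X)\to h_n(X)$. Each $h_n$ is required to take wedges
to direct sums, and the mapping cone sequence $X\to Y\to C\xi$ of a cellular map
$\xi$ to an exact sequence. A \emph{morphism} of theories is a sequence of
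natural transformations commuting with $\sigma$. In \cite{Lac}, theories are
defined on all pointed $\C$-spaces and invert weak equivalences. By
CW-approximation, this gives the same theories and the same morphisms.

\begin{lemma}\label{finite}
Let $h$ and $h'$ be $\C$-homology theories. A morphism between their restrictions
to finite complexes extends uniquely to a morphism $h\to h'$. This is an
isomorphism if $h_n(\uc)\to h'_n(\uc)$ is bijective for all $n$ and $c$.
\end{lemma}

\begin{proof}
Let $\hat h_n(X)$ be the colimit of $h_n(K)$ over the finite subcomplexes $K$ of
$X$. By compactness, a map from a finite complex lands in a finite subcomplex, so
$\hat h_n$ is a functor. It inherits the suspension isomorphisms and the long
exact sequences of CW-pairs. The canonical map $\hat h_n(X)\to h_n(X)$ is
bijective for wedges of complexes $\Sigma^k\uc$ by the wedge axiom, and hence for
finite-dimensional $X$ by the five lemma. Both sides are the colimit of their
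values on the skeleta of $X$: for $\hat h$ this is clear, and for $h$ it is
Milnor's telescope argument \cite{Mil}. Thus $\hat h\cong h$, and likewise for
$h'$, which proves the first claim. For the second, the five lemma and induction
on the number of cells give bijectivity on finite complexes. Now pass to the
colimit.
\end{proof}

\subsection{The stable category of finite complexes}

The additive category $\SW$ has objects $K[m]$, where $K$ is a finite complex and
$m\in\mathbb Z$, and morphism groups
\[\{K[m],L[n]\}=\colim_k\,[\Sigma^{m+k}K,\Sigma^{n+k}L]\,.\]
The brackets on the right denote pointed homotopy classes of maps of $\C$-spaces.
A map $\xi\colon K\to L$ gives morphisms $\xi[m]\colon K[m]\to L[m]$, and identity
maps represent isomorphisms
\begin{equation}\label{shift}
(\Sigma K)[m]\cong K[m+1]\,.
\end{equation}
Up to these isomorphisms, every morphism has the form $\xi[m]$ with $\xi$
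cellular. Since maps $\Sigma^j\uc\to X$ correspond to maps $S^j\to X(c)$, we have
\begin{equation}\label{stable}
\{\uc[n],K[m]\}\cong\pi^s_{n-m}(K(c))\,.
\end{equation}

A \emph{module} is an additive functor $\SW\to\mathrm{Ab}$, and a
\emph{homomorphism} of modules is a natural transformation. Kernels, images and
direct sums are formed objectwise. A homology theory $h$ defines a module, again
called $h$, by $h(K[m])=h_{-m}(K)$. Here the class of
$\xi\colon\Sigma^{m+k}K\to\Sigma^{n+k}L$ acts as
\[h_{-m}(K)\cong h_k(\Sigma^{m+k}K)\xrightarrow{\ \xi_\ast\ }
h_k(\Sigma^{n+k}L)\cong h_{-n}(L)\,.\]
This is well defined because $\sigma$ is natural, and additive by the wedge
axiom. The morphism $\xi[m]$ acts as $\xi_\ast$, and \eqref{shift} acts as
$\sigma$. By Lemma~\ref{finite}, therefore, \emph{the morphisms between two
homology theories are exactly the homomorphisms between their modules}. We shall
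not distinguish the two notions.

\begin{lemma}\label{puppe}
Every morphism $x\colon P\to Q$ of $\SW$ is part of a sequence
\[P'\xrightarrow{\ w\ }P\xrightarrow{\ x\ }Q\xrightarrow{\ f\ }R
\xrightarrow{\ g\ }R'\]
in which consecutive composites vanish, and which becomes exact after applying
$\{-,Z\}$ for any object $Z$, or any homology theory.
\end{lemma}

\begin{proof}
We may assume that $x=\xi[m]$ for a cellular map $\xi\colon K\to L$. Take the part
\[C\xi\longrightarrow\Sigma K\xrightarrow{\ \Sigma\xi\ }\Sigma L\longrightarrow
\Sigma C\xi\longrightarrow\Sigma^2K\]
of its Puppe sequence and apply $[m-1]$. Under \eqref{shift}, the second arrow
becomes $x$. Up to homotopy equivalence and sign, any two consecutive arrows form
a mapping cone sequence. So their composite vanishes, and homology theories are
exact on them. Unstable homotopy classes of maps into a fixed $\C$-space are
exact on a mapping cone sequence and on all its suspensions. Passing to the
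colimit gives exactness for $\{-,Z\}$.
\end{proof}

\subsection{Countability}

From now on, $\C$ is countable.

\begin{lemma}\label{countable}
The category $\SW$ has countably many isomorphism classes of objects, and all
groups $\{\uc[n],Z\}$ are countable.
\end{lemma}

\begin{proof}
There are only countably many homotopy classes, based or free, of maps from a
sphere to a countable CW-complex. Indeed, each map lands in one of countably many
finite subcomplexes; these are homotopy equivalent to finite polyhedra, to which
simplicial approximation applies.

If $K$ is a finite complex, then $K(c)$ is a countable CW-complex, as the morphism
sets of $\C$ are countable. The second claim thus follows from \eqref{stable}.
The homotopy type obtained by attaching a cell $D^n_+\wedge\uc$ to $K$ depends
only on the free homotopy class of the attaching map $S^{n-1}\to K(c)$. There are
countably many choices for $n$, $c$ and this class. By induction on the number of
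cells, there are countably many homotopy types of finite complexes.
\end{proof}

\section{Extending homomorphisms}\label{sec:extension}

This section is the core of the proof. It is pure algebra, based on
Lemmas~\ref{puppe} and~\ref{countable}. Throughout, $h$ is a $\C$-homology theory
and $B$ is an arbitrary module.

\subsection{Adjoining one element}

Part (b) of the next lemma extends a homomorphism over one more element, and part
(a) allows us to repeat the step.

\begin{lemma}\label{step}
Let $A$ be the kernel of a homomorphism $\partial\colon B\to\{P,-\}$. Let
$b\in B(Q)$, and let $A'\subseteq B$ be the submodule generated by $A$ and $b$.
\begin{itemize}
\item[(a)] $A'$ is the kernel of a homomorphism $B\to\{P',-\}$ for some $P'$.
\item[(b)] Every homomorphism $u\colon A\to h$ extends to $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=\partial b\colon P\to Q$, and choose $w$, $f$ and $g$ as in
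Lemma~\ref{puppe}. The elements of $A'(Z)$ are the sums $a+v_\ast b$ with
$a\in A(Z)$ and $v\colon Q\to Z$, and we have
\[\partial(a+v_\ast b)=vx\,.\]

(a) An element $b'\in B(Z)$ lies in $A'(Z)$ if and only if $\partial b'=vx$ for
some $v$. By exactness of $\{-,Z\}$, this means that $(\partial b')w=0$. Hence
$A'$ is the kernel of $w^\ast\circ\partial$.

(b) Since $fx=0$, the element $f_\ast b$ lies in $A(R)$. Moreover,
\[g_\ast u(f_\ast b)=u(g_\ast f_\ast b)=0\,.\]
By exactness of $h$, there is $y\in h(Q)$ with $f_\ast y=u(f_\ast b)$. Define
\[u'(a+v_\ast b)=u(a)+v_\ast y\,.\]
To see that this is well defined, suppose that $a+v_\ast b=0$. Then $vx=0$, so
$v=v'f$ for some $v'\colon R\to Z$, and
\[v_\ast y=v'_\ast u(f_\ast b)=u(v_\ast b)=-u(a)\,.\]
The formula shows that $u'$ is additive, is natural in $Z$, and extends $u$.
\end{proof}

\subsection{The extension property}

Call a module \emph{free} if it is isomorphic to a direct sum of modules of the
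form $\{\uc[n],-\}$. The sum may have any cardinality.

\begin{prop}\label{extension}
Let $\partial$ be a homomorphism from $B$ to a free module. Then every
homomorphism $u\colon\ker\partial\to h$ extends to $B$.
\end{prop}

\begin{proof}
Suppose first that the target of $\partial$ is a single module $\{\uc[n],-\}$.
Then $B/\ker\partial$ embeds into this module. By Lemma~\ref{countable}, $B$ is
therefore generated by $\ker\partial$ and a sequence of elements
$b_1,b_2,\ldots$. Let $A_k$ be generated by $\ker\partial$ and $b_1,\ldots,b_k$.
By Lemma~\ref{step}~(a) and induction, each $A_k$ is the kernel of a homomorphism
$B\to\{P_k,-\}$. So Lemma~\ref{step}~(b) extends $u$ successively to
$A_1,A_2,\ldots$, and thus to their union $B$.

In general, let the summands of the target be indexed by $J$. For $I\subseteq J$,
let $B_I$ be the preimage under $\partial$ of the partial sum over $I$. Consider
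pairs consisting of a subset $I$ and an extension of $u$ to $B_I$, ordered by
extension. Elements of a direct sum have finite support, so $I\mapsto B_I$
preserves unions of non-empty chains, and Zorn's lemma gives a maximal pair. If
there were some $j\in J\setminus I$, then $B_I$ would be the kernel of the $j$-th
component of $\partial$ on $B_{I\cup\{j\}}$. The first case would then contradict
maximality. Hence $I=J$ and $B_I=B$.
\end{proof}

\section{The homology representation theorem}\label{sec:rep}

We first check that attaching cells to a $\Cop$-spectrum leads to the situation
of Proposition~\ref{extension}. The proofs of the theorems follow in
Subsection~\ref{sec:main}.

\subsection{The homology theory of a $\Cop$-spectrum}

As in \cite{Lac}, a \emph{$\Cop$-spectrum} is a functor from $\Cop$ to orthogonal
spectra. A \emph{weak equivalence} is an objectwise $\pi_\ast$-isomorphism, and
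the \emph{derived category} is obtained by inverting these maps. For a complex
$X$, the spectrum $E\wedge_\C X$ is the coend of $E(c)\wedge X(c)$. It commutes in
each variable with colimits and with smashing with a pointed space, hence with
wedges, suspensions and mapping cones.

The homotopy groups of spectra take wedges to direct sums and mapping cone
sequences to long exact sequences \cite[Thm.~7.4]{MMSS}. By compactness, they
also commute with sequential colimits of levelwise closed inclusions. Applied in
the variable $X$, these facts show that $h_n(X;E)=\pi_n(E\wedge_\C X)$ is a
homology theory \cite[Lemma~4.2]{DL}. We denote it by $H_E$, and write $H_\phi$
for the morphism induced by a map $\phi$. Applied in the variable $E$, they give:
\begin{itemize}
\item[(H1)] $E\mapsto H_E$ takes wedges to direct sums.
\item[(H2)] For every map $\phi\colon W\to E$, the sequence
$H_W\to H_E\to H_{C\phi}\to H_{\Sigma W}$ is exact.
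\item[(H3)] If $E$ is the colimit of $E_1\to E_2\to\ldots$, where each arrow is
the inclusion into a mapping cone, then $H_E=\colim_k H_{E_k}$.
\end{itemize}
Since $E\wedge_\C\uc=E(c)$, we have $H_E(\uc[-n])=\pi_nE(c)$. By
Lemma~\ref{finite}, a map $\phi$ is thus a weak equivalence if and only if
$H_\phi$ is an isomorphism. In particular, $E\mapsto H_E$ is a functor on the
derived category, and it agrees with the functor defined in \cite{Lac} by the
derived smash product.

Let $F_k$ be the left adjoint of evaluation of orthogonal spectra at level
$k\geq0$. For $n\in\mathbb Z$ and $n+k\geq 0$, we call
\[T=F_kS^{n+k}\wedge\oc\]
an \emph{$(n,c)$-sphere}. The identities of $S^{n+k}$ and of $c$ define its
\emph{fundamental class} $\iota\in\pi_nT(c)$. The suspension of an $(n,c)$-sphere
is an $(n+1,c)$-sphere.

\begin{lemma}\label{spheres}
\begin{itemize}
\item[(a)] Every $\alpha\in\pi_nE(c)$ is the image of $\iota$ under a map from an
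$(n,c)$-sphere to $E$.
\item[(b)] If $T$ is an $(n,c)$-sphere, then $v\mapsto v_\ast\iota$ is an
isomorphism $\{\uc[-n],-\}\to H_T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Represent $\alpha$ by a map $S^{n+k}\to E(c)_k$ and take its adjoint.

(b) For a pointed CW-complex $Y$ we have $\pi_q(F_kY)\cong\pi^s_{q+k}(Y)$. Indeed,
for $j>k$ the inclusion
\[Y\wedge S^{j-k}\longrightarrow
(F_kY)_j=O(j)_+\wedge_{O(j-k)}(Y\wedge S^{j-k})\]
is $(2(j-k)-1)$-connected, because $O(j)/O(j-k)$ is $(j-k-1)$-connected. Since
$T\wedge_\C K=F_k(S^{n+k}\wedge K(c))$, this gives
\[H_T(K[m])\cong\pi^s_{k-m}(S^{n+k}\wedge K(c))\,.\]
By \eqref{stable}, $\{\uc[-n],K[m]\}\cong\pi^s_{-n-m}(K(c))$. If $v$ is
represented by a map $\xi$ from a sphere to a suspension of $K(c)$, then
$v_\ast\iota$ is represented, up to sign, by $S^{n+k}\wedge\xi$. So the map in
question is the $(n+k)$-fold suspension isomorphism, up to sign.
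\end{proof}

By (H1) and part (b), the module $H_W$ is free whenever $W$ is a wedge of spheres.
By the Yoneda lemma, a homomorphism out of $H_W$ is determined by its values on
the fundamental classes, and these values can be prescribed arbitrarily.

\subsection{Attaching cells}\label{sec:main}

The following is Theorem~\ref{B} from the Introduction.

\begin{thm}\label{relative}
Let $h$ be a $\C$-homology theory, $E_0$ a $\Cop$-spectrum and
$u_0\colon H_{E_0}\to h$ a morphism. There are a map $i\colon E_0\to E$ and an
isomorphism $u\colon H_E\to h$ with $u\circ H_i=u_0$.
\end{thm}

\begin{proof}
Let $E_1$ be the wedge of $E_0$ with one $(n,c)$-sphere for each $n$, $c$ and
$y\in h_n(\uc)$. Extend $u_0$ to $u_1\colon H_{E_1}\to h$ by sending the
corresponding fundamental class to $y$. Then $u_1$ is surjective at every object
$\uc[-n]$.

Suppose that $u_k\colon H_{E_k}\to h$ has been constructed for some $k\geq1$. For
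each $n$, $c$ and $\alpha\in\pi_nE_k(c)$ with $u_k(\alpha)=0$, choose a map from a
sphere as in Lemma~\ref{spheres}~(a). Let $\phi\colon W\to E_k$ be the resulting
map from the wedge of these spheres, and put $E_{k+1}=C\phi$. By (H2), the
sequence
\[H_W\xrightarrow{\ H_\phi\ }H_{E_k}\longrightarrow H_{E_{k+1}}
\xrightarrow{\ \partial\ }H_{\Sigma W}\]
is exact. The composite $u_k\circ H_\phi$ vanishes on all fundamental classes, so
it is zero. Hence $u_k$ descends to
$\operatorname{coker}H_\phi\cong\ker\partial$. Since $H_{\Sigma W}$ is free,
Proposition~\ref{extension} extends this homomorphism to
$u_{k+1}\colon H_{E_{k+1}}\to h$.

Let $E$ be the colimit of the $E_k$, and let $i\colon E_0\to E$ be the canonical
map. By (H3), the $u_k$ define a morphism $u\colon H_E\to h$ with
$u\circ H_i=u_0$. The map $u\colon\pi_nE(c)\to h_n(\uc)$ is surjective because
$u_1$ is. An element of its kernel comes from some $\alpha\in\pi_nE_k(c)$ with
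$u_k(\alpha)=0$, and $\alpha$ becomes zero in $\pi_nE_{k+1}(c)$. So the map is
also injective. By Lemma~\ref{finite}, $u$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For the first assertion, apply Theorem~\ref{relative} with $E_0=\ast$.

For the second, let $\tau\colon H_E\to H_{E'}$ be a morphism. Apply
Theorem~\ref{relative} with $h=H_{E'}$, $E_0=E\vee E'$ and $u_0=(\tau,\id)$. We
obtain maps
\[E\xrightarrow{\ i\ }E''\xleftarrow{\ i'\ }E'\]
and an isomorphism $u\colon H_{E''}\to H_{E'}$ with $u\circ H_i=\tau$ and
$u\circ H_{i'}=\id$. Then $H_{i'}=u^{-1}$ is an isomorphism, so $i'$ is a weak
equivalence. The morphism $(i')^{-1}\circ i$ of the derived category induces
$u\circ H_i=\tau$.
\end{proof}

\begin{rema}
For $E_0=\ast$, the spectrum $E$ is built from cells, so it is cofibrant in the
projective model structure used in \cite{Lac}. The proof also applies to
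sequential spectra, the original setting of \cite{DL}. There the inclusions in the
proof of Lemma~\ref{spheres}~(b) are identities, and nothing else changes.
\end{rema}

\end{document}
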